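\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\AS}{\mathrm{AS}_c}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\map}{map}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
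\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The rational HK-conjecture]{The rational HK-conjecture: \'etale groupoids and a principal counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the revised rational HK-conjecture of Deeley and Willett for all second countable, locally compact, Hausdorff, \'etale groupoids. Torsion in the isotropy groups is allowed, and no assumption on the dimension of the unit space is needed. We also obtain an isomorphism over subrings of the rational numbers, with a sharp bound on the primes that must be inverted. Finally, we show that the Baum--Connes hypothesis in the conjecture cannot be removed: there is a minimal principal groupoid on the Cantor set for which the rational HK-conjecture is false.
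\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The homology of an \'etale groupoid is usually easier to compute than the $K$-theory of its $C^*$-algebra, and in many examples the two agree. Matui's HK-conjecture \cite{Ma16} asserted that they always agree for minimal, essentially principal groupoids on the Cantor set. Scarparo \cite{Sc} found counterexamples in which torsion in the isotropy groups changes the rank of $K$-theory. Deeley \cite{De} found principal counterexamples, but in these the discrepancy disappears on tensoring with $\Q$. Deeley and Willett \cite{DW} then proposed a revised rational conjecture, which takes torsion in the isotropy into account and makes sense beyond the ample case.

Two general cases of the revised conjecture are known. Deeley and Willett proved it for transformation groupoids, using Raven's Chern character \cite{Ra}. Proietti and Yamashita \cite{PY2} proved it for ample groupoids with torsion-free isotropy, and they announce there an extension of their results to the non-ample case. For integral results in low dimensions see \cite{PY1,BDGW,Ma26}.

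This paper has three goals. The first is to prove the revised conjecture in full. The second is to replace $\Q$ by smaller rings, a problem raised in \cite{DW}. The third is to decide whether the Baum--Connes conjecture, which is assumed in the revised conjecture, is really needed.

\subsection*{Detailed statements}

Let $\G$ be a second countable, locally compact, Hausdorff, \'etale groupoid with unit space $X$. Let $\widehat X$ be the space of torsion elements in the isotropy groups of $\G$, and let $\widehat\G=\G\ltimes\widehat X$ be the groupoid of the conjugation action. We write $H_*$ for Crainic--Moerdijk homology \cite{CM}, and $H_{**}$ for the $\Z/2$-graded group obtained by taking the direct sums of its even and of its odd terms. The domain of the Baum--Connes assembly map is denoted by $\Ktop_*(\G)$.

\begin{conjecture}[Deeley--Willett]\label{conj}
If $\widehat X$ has finite cohomological dimension over $\C$ and $\G$ satisfies the rational Baum--Connes conjecture, then $K_*(C^*_r(\G))\otimes\C\cong H_{**}(\widehat\G;\C)$.
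\end{conjecture}

Deeley and Willett also conjecture that the right hand side computes $\Ktop_*(\G)\otimes\C$ without any Baum--Connes hypothesis. Our main theorem proves both statements.

\begin{theorem}\label{A}
For every second countable, locally compact, Hausdorff, \'etale groupoid $\G$ there is an isomorphism
\[
\Ktop_*(\G)\otimes\Q\cong H_{**}(\widehat\G;\Q),
\]
and likewise with $\C$ in place of $\Q$. In particular, Conjecture \ref{conj} is true, and its assumption on the dimension can be dropped.
\end{theorem}

By Tu's theorem \cite{Tu}, this computes $K_*(C^*_r(\G))\otimes\Q$ whenever $\G$ is amenable, or more generally a-T-menable. Theorem \ref{A} follows from the first part of the next result. Call a subring $\Lambda\subseteq\Q$ \emph{admissible} if the order of each element of $\widehat X$ is invertible in $\Lambda$. Thus $\Z$ is admissible when the isotropy groups are torsion-free.

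\begin{theorem}\label{B}
Let $\Lambda$ be admissible.
\begin{enumerate}[(i)]
\item There is a spectrum $\bT$, depending only on $\G$, such that
\[
KU_*(\bT)\otimes\Lambda\cong\Ktop_*(\G)\otimes\Lambda\quad\text{and}\quad H_*(\bT;k)\cong H_*(\widehat\G;k)
\]
for every abelian group $k$.
\item Suppose that $X$ has finite covering dimension, that $H_i(\widehat\G;\Lambda)=0$ for $i$ outside an interval $[a,a+d]$, and that every prime $p\le d/2+1$ is invertible in $\Lambda$. Then $\Ktop_*(\G)\otimes\Lambda\cong H_{**}(\widehat\G;\Lambda)$.
\end{enumerate}
\end{theorem}

None of the primes in part (ii) can be omitted: see Example \ref{lens}.

For principal groupoids one has $\widehat\G=\G$. It is noted in \cite{DW} that no principal counterexample was known to the rational form of Matui's conjecture, which has no Baum--Connes hypothesis (see also \cite[Conjecture 1.2]{De}). We give one.

\begin{theorem}\label{Cthm}
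There is a second countable, Hausdorff, minimal, principal, almost finite \'etale groupoid $\G$, whose unit space is the Cantor set, such that
\[
\dim_\Q\bigoplus_{j}H_{2j}(\G;\Q)=1\qquad\text{and}\qquad\dim_\Q K_0(C^*_r(\G))\otimes\Q\ge2 .
\]
\end{theorem}

\subsection*{Outline of the proof}

Near a point that it fixes, a torsion element of $\G$ extends to an action of a finite cyclic group $C$ on an open set $U\subseteq X$. These local actions form a category. For a $\G$-algebra $A$, we take the part of the $K$-theory spectrum of $A_U\rtimes C$ that is supported at the generators of $C$, and form the homotopy colimit $\bH(A)$ over this category. We then prove that
\[
\Ktop_*(\G;A)\otimes\Lambda\cong\pi_*\bH(A)\qquad\text{and}\qquad \bH(C_0(X))\simeq\bT\wedge KU_\Lambda .
\]
For the first isomorphism, a theorem of B\"onicke and Proietti \cite{BP} reduces us to proper algebras, and a descent argument reduces these to finite groups. The second comes from localization to fixed points. The Chern character for $\G$ is then the classical Chern character of the spectrum $\bT$. The diagrams that define $\bH(A)$ involve only $*$-homomorphisms, so we need no transfer maps for local homeomorphisms in $K$-theory.

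Several ideas are taken from earlier work. The space $\widehat X$ goes back to Baum and Connes \cite{BC}. The description of assembly by a homotopy colimit is due to Davis and L\"uck \cite{DL} for groups, and is used for groupoids in \cite{PY2}. The decomposition along cyclic subgroups follows L\"uck \cite{Lu1,Lu2}. Our indexing category is an equivariant form of Moerdijk's embedding category \cite{Mo,CM2}. For ample groupoids, Li \cite{Li} has constructed by other means a spectrum whose homology is groupoid homology. We do not compare $\bT$ with his spectrum, or our Chern character with those of \cite{Ra,PY2}, and we do not treat non-Hausdorff groupoids.

\subsection*{Structure of the paper}

Section \ref{prelim} fixes conventions and states the results that we quote. Section \ref{charts} constructs $\bH$ and $\bT$ and identifies $\pi_*\bH$ with topological $K$-theory. The computation of the homology of $\bT$ involves no $C^*$-algebras, and is deferred to Appendix \ref{app}. Section \ref{mainsec} proves the three theorems above. The counterexample in Subsection \ref{counter} can be read independently of the rest.

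\section{Preliminaries}\label{prelim}

\subsection{Groupoids and their homology}

Throughout, $\G$ and $X$ are as in the introduction, and $\Lambda$ is an admissible ring. By Cauchy's theorem, the order of every finite subgroup of an isotropy group is invertible in $\Lambda$. For an abelian group or spectrum $M$, we write $M_\Lambda$ for its localization at $\Lambda$. All $C^*$-algebras that we take $K$-theory of are separable.

A \emph{bisection} is an open subset of $\G$ on which $r$ and $s$ are injective; open subsets of $X$ are examples. Juxtaposition denotes the product in $\G$, and a dot denotes the action on a $\G$-space. If $A$ is a $\G$-algebra and $U\subseteq X$ is open, we put $A_U=C_0(U)A$. A bisection $\beta$ gives an isomorphism $\alpha_\beta:A_{s(\beta)}\to A_{r(\beta)}$.

Let $W\subseteq X$ be open and non-empty. A \emph{finite group of bisections on $W$} is a finite set $F$ of pairwise disjoint bisections, each with source and range $W$, that is a group under multiplication. Its union is a proper open subgroupoid isomorphic to $F\ltimes W$. If $F$ fixes a point of $W$, then it embeds in an isotropy group, so $|F|$ is invertible in $\Lambda$. Right multiplication gives a free action of $F$ on $s^{-1}(W)$. We write
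\[
\pi:s^{-1}(W)\to Y_F:=s^{-1}(W)/F
\]
for the quotient map. Then $Y_F$ is a locally compact Hausdorff $\G$-space with anchor map $\rho(\pi(g))=r(g)$.

The next lemma is standard (compare \cite[Proposition 3.2]{BP}).

\begin{lemma}\label{slice}
\begin{enumerate}[(i)]
\item Every finite subgroup of an isotropy group $\G^x_x$ extends to a finite group of bisections on a neighbourhood of $x$.
\item Every locally compact Hausdorff proper $\G$-space $Z$ is covered by invariant open sets, each of which admits a continuous equivariant map to $Y_F$ for some $F$ that has a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose disjoint bisections $\beta_f\ni f$, one for each element $f$ of the subgroup, with $\beta_1\subseteq X$. The set $W_0=\bigcap_{f,f'}s(\beta_f\beta_{f'}\cap\beta_{ff'})$ is an open neighbourhood of $x$. So is $W=\{w\in W_0\mid\beta_f\cdot w\in W_0\text{ for all }f\}$, and the bisections $\beta_fW$ form the required group.

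For (ii), apply (i) to the stabilizer of $z\in Z$ to get $F$ and $W$. There is an open neighbourhood $O$ of $z$, lying over $W$, such that $g\cdot O\cap O\neq\emptyset$ implies $g\in\bigcup F$. Otherwise there would be nets $z_i\to z$ and $g_i\notin\bigcup F$ with $g_i\cdot z_i\to z$. By properness a subnet of $(g_i)$ would converge to an element fixing $z$, which is impossible as $\bigcup F$ is open. Now $g\cdot o\mapsto\pi(g)$ is a well-defined equivariant map $\G\cdot O\to Y_F$. It is continuous because the action map is open.
\end{proof}

An arrow of $\widehat\G$ is a pair $(b,g)\in\G\times\widehat X$ with $s(b)=s(g)$, and it goes from $g$ to $bgb^{-1}$. This is a locally compact, Hausdorff, \'etale groupoid \cite[Section 3]{DW}.

Fix an abelian group $k$. On a locally compact Hausdorff space $Z$, let $\mathcal A^\bullet$ be the complex of sheaves of $k$-valued Alexander--Spanier cochains. It is a $c$-soft resolution of the constant sheaf \cite{Br}, and it is compatible with pullback along local homeomorphisms. Let $\AS(Z)$ be the complex $\Gamma_c(Z,\mathcal A^\bullet)$, with $\mathcal A^q$ in homological degree $-q$. Summation over fibres makes $\AS$ a covariant functor for local homeomorphisms.

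\begin{definition}\label{hom}
For an \'etale groupoid $\mathcal K$ with nerve $\mathcal K^{(\bullet)}$, we define $H_*(\mathcal K;k)$ to be the homology of the direct sum total complex of $p\mapsto\AS(\mathcal K^{(p)})$.
\end{definition}

If $\mathcal K^{(0)}$ has cohomological dimension $m<\infty$, then the truncation $\tau_{\le m}\mathcal A^\bullet$ is a bounded, equivariant, $c$-soft resolution. Its inclusion in $\mathcal A^\bullet$ induces a quasi-isomorphism on compactly supported sections over each $\mathcal K^{(p)}$, and hence on direct sum total complexes. So Definition \ref{hom} agrees with the one used in \cite{CM,DW}. For ample groupoids it gives the homology of the complex $C_c(\mathcal K^{(\bullet)},k)$, as in \cite{Ma12}.

\subsection{Homotopy colimits and cosheaves}

We work in the stable $\infty$-category of spectra, and regard chain complexes as Eilenberg--MacLane spectra. The homotopy colimit of a simplicial chain complex is its direct sum total complex. We fix a functor $\bK$ from $C^*$-algebras to spectra such that $\pi_*\bK=K_*$, short exact sequences go to fibre sequences, and $\bK(\C)\simeq KU$; see for example \cite{LN}.

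We use three standard facts about a functor $\phi:\mathcal I\to\mathcal J$ between small categories and a diagram of spectra $E$ on $\mathcal J$ \cite[Chapter 4]{HTT}.
\begin{enumerate}[(H1)]
\item Let $E'$ be a diagram on $\mathcal I$, with a natural map $E'\to E\phi$. Suppose that for each $j$ the map $\hocolim_{\phi/j}E'\to E(j)$ is an equivalence, where $\phi/j$ is the comma category of pairs $(i,\phi(i)\to j)$. Then $\hocolim E'\to\hocolim E$ is an equivalence.
\item If $\phi$ has a left adjoint, then $\hocolim E\phi\to\hocolim E$ is an equivalence.
\item An iterated homotopy colimit is the homotopy colimit over the Grothendieck construction.
\end{enumerate}

A \emph{cosheaf} on a space $Z$ is a functor $E$ from the open subsets of $Z$ to spectra such that $E(\emptyset)=0$, Mayer--Vietoris squares go to pushouts, and directed unions go to colimits. Homotopy colimits and direct summands of cosheaves are cosheaves. The functor $\AS$ is a cosheaf on any locally compact Hausdorff space, by $c$-softness. If $O\mapsto I(O)$ assigns ideals in a $C^*$-algebra to open sets, taking unions to closed sums and finite intersections to intersections, with $I(\emptyset)=0$, then $O\mapsto\bK(I(O))$ is a cosheaf.

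The following lemma lets us avoid assumptions on dimension.

\begin{lemma}\label{descent}
Let $E$ be a cosheaf on $Z$.
\begin{enumerate}[(i)]
\item A map of cosheaves $E'\to E$ is an equivalence if it is an equivalence on all open subsets of the members of some open cover.
\item Let $Z_0\subseteq Z$ be closed, and suppose that $E(O)=0$ whenever $O\cap Z_0=\emptyset$. Let $\mathcal F$ be a presheaf of sets, defined on the open sets that meet $Z_0$, whose stalk at each point of $Z_0$ has exactly one element. Let $\El(\mathcal F)$ be the poset of pairs $(O,\xi)$ with $\xi\in\mathcal F(O)$, ordered by restriction. Then
\[
\hocolim_{(O,\xi)\in\El(\mathcal F)}E(O)\to E(Z)
\]
is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), call an open set null if the cofibre vanishes on all its open subsets. Finite unions of null sets are null by Mayer--Vietoris, and then so are arbitrary unions.

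For (ii), extend $\mathcal F$ by giving it one section on each open set that misses $Z_0$. By (H1), this does not change the homotopy colimit. For an open set $V$, intersection with $V$ is right adjoint to the inclusion $\El(\mathcal F|_V)\to\El(\mathcal F)$. By (H2),
\[
\hocolim_{\El(\mathcal F|_V)}E\simeq\hocolim_{(O,\xi)\in\El(\mathcal F)}E(O\cap V),
\]
and the right hand side is a cosheaf in $V$. By (i), we may therefore assume that there is some $\xi_0\in\mathcal F(Z)$.

If every $\mathcal F(O)$ has at most one element, then $(Z,\xi_0)$ is terminal and we are done. In general, consider the functor $O\mapsto(O,\xi_0|_O)$ from all open sets to $\El(\mathcal F)$. Its comma category over $(O,\xi)$ is the poset of open subsets of $O$ on which $\xi$ and $\xi_0$ agree. The case just proved applies to this poset. So (H1) shows that $E(Z)\to\hocolim_{\El(\mathcal F)}E$ is an equivalence, and this map is a section of the one in the statement.
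\end{proof}

\subsection{The Baum--Connes assembly map}

The equivariant Kasparov category $KK^\G$ is triangulated, and its exact triangles are those isomorphic to mapping cone triangles. Every homotopy invariant, stable, split exact functor from $\G$-algebras to an additive category factors uniquely through $KK^\G$; see \cite[Section 1]{BP} and \cite{PY1}. A $\G$-algebra is \emph{proper} if it is a $\G\ltimes Z$-algebra for a locally compact Hausdorff proper $\G$-space $Z$. We need the following result from \cite[Introduction and Section 3]{BP}.

\begin{theorem}[B\"onicke--Proietti]\label{bp}
For each $\G$-algebra $A$ there is a functorial exact triangle $\Sigma N\to A'\to A\to N$ in $KK^\G$ with the following properties.
\begin{enumerate}[(i)]
\item $A'$ lies in the localizing subcategory generated by the proper $\G$-algebras.
\item The restriction of $N$ to any proper open subgroupoid $\mathcal Q$ is zero in $KK^{\mathcal Q}$.
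\item There is a natural isomorphism $\Ktop_*(\G;A)\cong K_*(A'\rtimes_r\G)$, under which the assembly map is the map induced by $A'\to A$.
\end{enumerate}
\end{theorem}

\section{Cyclic charts and the Chern character}\label{charts}

\subsection{Finite groups}

Let $C$ be a cyclic group whose order $n$ is invertible in $\Lambda$, and let $\zeta_n=e^{2\pi i/n}$. In the localized representation ring $R(C)_\Lambda$, put
\[
\theta_C=\prod_{p\mid n}\Big(1-\frac1p\sum_{\chi^p=1}\chi\Big),
\]
where $p$ runs over primes and $\chi$ over characters of $C$. As a function on $C$, this is the indicator function of the set of generators. So $\theta_C$ is an idempotent that restricts to zero on proper subgroups, and evaluation at a generator identifies $\theta_CR(C)_\Lambda$ with $\Lambda[\zeta_n]$.

For a $C$-algebra $B$, the ring $R(C)$ acts on $K_*(B\rtimes C)$ through the dual action $\widehat\alpha$. The sum $\sum_{\chi^p=1}\chi$ is realized on spectra by
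\[
\bK(B\rtimes C)\xrightarrow{(\widehat\alpha_\chi)}\bK\Big(\bigoplus_{\chi^p=1}B\rtimes C\Big)\xleftarrow{\ \simeq\ }\bigoplus_{\chi^p=1}\bK(B\rtimes C)\longrightarrow\bK(B\rtimes C).
\]
This is natural in the pair $(B,C)$, for isomorphisms of groups together with equivariant $*$-homomorphisms. Hence $\theta_C$ is realized by a natural endomorphism of $\bK(B\rtimes C)_\Lambda$ that is idempotent on homotopy groups. The map from $\bK(B\rtimes C)_\Lambda$ to the sum of the mapping telescopes of $\theta_C$ and $1-\theta_C$ is an equivalence. We write $\bK^\theta(B,C)$ for the first telescope. It is a natural direct summand of $\bK(B\rtimes C)_\Lambda$, with homotopy groups $\theta_CK_*(B\rtimes C)_\Lambda$.

The next two lemmas are forms of Segal's localization theorem \cite{Se} and of Artin induction (compare \cite{Lu2}).

\begin{lemma}\label{loc}
Let $C$ act on a locally compact Hausdorff space $Z$, and let $B$ be a $C\ltimes Z$-algebra. The cosheaf $O\mapsto\bK^\theta(C_0(O)B,C)$ on $Z/C$ vanishes on every invariant open set $O$ that contains no $C$-fixed point.
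\end{lemma}

\begin{proof}
By Lemma \ref{descent}(i), we may assume that there is an equivariant map $O\to C/H$ with $H\neq C$. A non-trivial character $\chi$ of $C/H$ then gives a central unitary multiplier of $C_0(O)B$. Conjugation by this unitary or its adjoint is $\widehat\alpha_\chi$, so $1-\chi$ acts as zero on $K$-theory. But $1-\chi$ is invertible in $\theta_CR(C)_\Lambda\cong\Lambda[\zeta_n]$, because $1-\zeta$ divides $n$ for each $n$-th root of unity $\zeta\ne1$.
\end{proof}

\begin{lemma}\label{artin}
Let $F$ be a finite group whose order is invertible in $\Lambda$, and let $B$ be an $F$-algebra. The inclusions of crossed products induce an isomorphism
\[
\bigoplus_{(H)}\big(\theta_HK_*(B\rtimes H)_\Lambda\big)_{N_F(H)}\to K_*(B\rtimes F)_\Lambda .
\]
Here the sum is over conjugacy classes of cyclic subgroups, and the subscript denotes coinvariants for the normalizer.
\end{lemma}

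\begin{proof}
The groups $K_*(B\rtimes H)$, for $H\le F$, form a Mackey functor whose induction maps come from the inclusions, and this is a module over the representation ring \cite{Da}. The formula for induced characters gives
\[
\sum_{(H)}[N_F(H):H]^{-1}\Ind_H^F\theta_H=1 .
\]
Since $\Ind_H^F(\theta_H\Res^F_Hx)=(\Ind_H^F\theta_H)x$, the map is surjective.

Now let $y\in\theta_HK_*(B\rtimes H)_\Lambda$, and let $H'$ be cyclic. The restriction of $y$ to any proper subgroup is zero, and $\theta_{H'}$ annihilates everything induced from a proper subgroup of $H'$. By the double coset formula, $\theta_{H'}\Res^F_{H'}\Ind^F_Hy$ is zero if $H'$ is not conjugate to $H$, and is $\sum_{f\in N_F(H)/H}f\cdot y$ if $H'=H$. This norm map is injective on coinvariants, as $|F|$ is invertible.
\end{proof}

We also need a normal basis for $\Lambda[\zeta_n]$. The element below comes from work of Leopoldt \cite{Le}.

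\begin{lemma}\label{normal}
Suppose that $n$ is invertible in $\Lambda$. There is a set $S_n$ of $n$-th roots of unity such that the elements $\sum_{\zeta\in S_n}\zeta^u$, for $u\in(\Z/n)^\times$, form a $\Lambda$-basis of $\Lambda[\zeta_n]$.
\end{lemma}

\begin{proof}
Take $S_1=\{1\}$. By taking tensor products, it is enough to treat $n=p^a$ with $a\ge1$. Put $x=\zeta_p+\zeta_{p^2}+\dots+\zeta_{p^a}$. For $1\le j\le a$, the average of $x$ over the $p$-group $\{u\mid u\equiv1\bmod p^j\}$ is $\zeta_p+\dots+\zeta_{p^j}$. So the $\Lambda$-span of the conjugates of $x$ contains each $\zeta_{p^j}$ and its conjugates, and is therefore all of $\Lambda[\zeta_n]$. The number of elements $u$ equals the rank of $\Lambda[\zeta_n]$, so we have a basis.
\end{proof}

\subsection{A model for topological $K$-theory}

\begin{definition}
A \emph{chart} is a pair $(U,C)$, where $C$ is a finite cyclic group of bisections on $U$ whose fixed set $U^C$ is non-empty. A morphism $(U,C)\to(U',C')$ is a bisection $\beta$ such that
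\[
s(\beta)=U,\qquad r(\beta)\subseteq U',\qquad\{\beta\sigma\mid\sigma\in C\}=\{\sigma'\beta\mid\sigma'\in C'\}.
\]
Morphisms are composed by multiplication. We write $\mathcal C$ for the category of charts.
\end{definition}

A morphism $\beta$ determines an isomorphism $C\to C'$ by the rule $\beta\sigma=\sigma'\beta$, and $\alpha_\beta:A_U\to A_{U'}$ is equivariant for it. So for a $\G$-algebra $A$ we may define
\[
\bH(A)=\hocolim_{(U,C)\in\mathcal C}\bK^\theta(A_U,C).
\]
The functor $\bH$ takes short exact sequences to fibre sequences, and it preserves countable direct sums and closures of directed unions. Indeed, each term of the diagram has these properties.

We next construct a map from $\bH(A)$ to $\bK(D)_\Lambda$, where $D=A\rtimes_r\G$. The indicator function of a bisection $\beta$ defines a partial isometry $v_\beta\in D^{**}$, and $v_\beta v_\gamma=v_{\beta\gamma}$. For open $U\subseteq X$, consider the linking algebra
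\[
L_U=\begin{pmatrix}\overline{A_UDA_U}&\overline{A_UD}\\ \overline{DA_U}&D\end{pmatrix}\subseteq M_2(D).
\]
Conjugation by $\mathrm{diag}(v_\beta,1)$ makes $(U,C)\mapsto L_U$ a functor on $\mathcal C$. There are natural $*$-homomorphisms
\[
A_U\rtimes C\longrightarrow L_U\longleftarrow D .
\]
The first sends $a\sigma$ to $av_\sigma$ in the upper left corner. The second is the inclusion of the lower right corner, which is full, so it is an equivalence in $K$-theory. As $D$ is a constant functor on $\mathcal C$, we obtain a map
\[
\nu_A:\bH(A)\to\hocolim_{\mathcal C}\bK(L_U)_\Lambda\xleftarrow{\ \simeq\ }\hocolim_{\mathcal C}\bK(D)_\Lambda\to\bK(D)_\Lambda ,
\]
natural in $A$. On the homotopy groups of a single term $\bK^\theta(A_U,C)$, it is induced by the inclusion $A_U\rtimes C\to D$.

\begin{proposition}\label{induced}
Let $F$ be a finite group of bisections on $W$ that has a fixed point. If $A$ is a $\G\ltimes Y_F$-algebra, then $\nu_A$ is an equivalence.
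\end{proposition}

\begin{proof}
For open $O\subseteq Y_F$ put $A(O)=C_0(O)A$, and let $B=A(\pi(W))$. The open set $\pi(W)\cong W$ meets every orbit of $\G\ltimes Y_F$, and the reduction of this groupoid to $\pi(W)$ is $F\ltimes W$. Hence $B\rtimes F$ is a full hereditary subalgebra of $A\rtimes_r\G$, and the two algebras have the same $K$-theory.

Let $\mathcal I$ be the following category. Its objects are the pairs $(V,H)$, where $H\le F$ is cyclic and $V\subseteq W$ is an $H$-invariant open set with $V^H\neq\emptyset$. A morphism $(V,H)\to(V',H')$ is an element $h\in F$ with $hHh^{-1}=H'$ and $h\cdot V\subseteq V'$. Restricting bisections to $V$ defines a functor $\phi:\mathcal I\to\mathcal C$. Put
\[
E'(V,H)=\bK^\theta(A(\pi(V)),H).
\]
The inclusions $A(\pi(V))\subseteq A_V$ induce a map
\begin{equation}\label{compare}
\hocolim_{\mathcal I}E'\to\bH(A).
\end{equation}

The inclusion of the full subcategory on the objects $(W,H)$ has the left adjoint $(V,H)\mapsto(W,H)$. This subcategory is the groupoid of the conjugation action of $F$ on its cyclic subgroups. Since $|F|$ is invertible, (H2) identifies $\pi_*\hocolim_{\mathcal I}E'$ with the left hand side in Lemma \ref{artin}. By that lemma, the composite of \eqref{compare} with $\nu_A$ is an equivalence. It remains to show that \eqref{compare} is an equivalence, and we use (H1).

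Fix a chart $(U,C)$. We claim that the objects $(V,H,\beta)$ of $\phi/(U,C)$ correspond to the bisections $\beta\subseteq r^{-1}(U)\cap s^{-1}(W)$ such that
\begin{enumerate}[(a)]
\item for each $\sigma\in C$ there is $f\in F$ with $\sigma\beta=\beta f$, and
\item $\pi(\beta)$ contains a $C$-fixed point.
\end{enumerate}
Indeed, the translates $\beta f$ of a bisection are pairwise disjoint, since $F$ acts freely and preserves $r$. So the element $f$ in (a) is unique, and $\sigma\mapsto f$ is a homomorphism. It is injective because the members of $C$ are disjoint. The group $H$ must be its image, and $V$ must be $s(\beta)$. Finally, $\pi(\beta)$ is equivariantly homeomorphic to $V$, so (b) says that $V^H\ne\emptyset$.

A morphism $\beta\to\beta'$ is an element $h\in F$ with $\beta\subseteq\beta'h$. Disjointness of translates shows that there is at most one such $h$, and that it automatically conjugates $H$ to $H'$. For a $C$-invariant open set $O\subseteq\rho^{-1}(U)$ containing a fixed point, let $\mathcal F(O)$ be the set of $F$-orbits of bisections $\beta$ as above with $\pi(\beta)=O$. This is a presheaf on $\rho^{-1}(U)/C$, with restriction maps $\beta\mapsto\beta\cap\pi^{-1}(O')$. We have shown that $\phi/(U,C)$ is equivalent to $\El(\mathcal F)$. Moreover, $\alpha_\beta$ identifies $E'(V,H)$ naturally with $\bK^\theta(A(O),C)$.

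We now compute the stalk of $\mathcal F$ at a fixed point $\pi(g)$. There is a unique homomorphism $\kappa:C\to F$ such that $\sigma g=g\kappa(\sigma)$. So $g$ is a fixed point for the action $g'\mapsto\sigma g'\kappa(\sigma)^{-1}$ of $C$ on $r^{-1}(U)\cap s^{-1}(W)$. It therefore has an invariant neighbourhood that is a bisection, and the stalk is non-empty. Any germ is represented by a bisection $\beta$ containing $g$. If $\sigma\beta=\beta f$, then $\sigma g=g'f$ for some $g'\in\beta$ with $r(g')=r(g)$, so $g'=g$ and $f=\kappa(\sigma)$. Thus all such $\beta$ are invariant for the same action, and the intersection of two of them is a common restriction. So the stalk has exactly one element.

Lemmas \ref{loc} and \ref{descent}(ii) now give
\[
\hocolim_{\phi/(U,C)}E'\simeq\bK^\theta(A(\rho^{-1}(U)),C)=\bK^\theta(A_U,C),
\]
which is the hypothesis of (H1).
\end{proof}

\begin{theorem}\label{model}
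For every $\G$-algebra $A$ there is a natural isomorphism $\pi_*\bH(A)\cong\Ktop_*(\G;A)_\Lambda$, under which $\nu_A$ becomes the Baum--Connes assembly map.
\end{theorem}

\begin{proof}
Suppose first that $A$ is a $\G\ltimes Z$-algebra with $Z$ proper. As $O$ runs over the invariant open subsets of $Z$, the maps $\nu_{C_0(O)A}$ form a map of cosheaves on $Z/\G$. It is an equivalence by Lemma \ref{slice}(ii), Proposition \ref{induced} and Lemma \ref{descent}(i). So $\nu_A$ is an equivalence for all proper $A$.

Each chart gives a proper open subgroupoid $C\ltimes U$. By restriction and descent, $\pi_*\bH$ inverts every $*$-homomorphism that is a $KK^\G$-equivalence. In particular it is homotopy invariant and stable, and we have seen that it is split exact. The functor $A\mapsto K_*(A\rtimes_r\G)_\Lambda$ also has these three properties. Apply the universal property of $KK^\G$ to $A\mapsto\pi_*\nu_A$, viewed as a functor to the category of homomorphisms of graded groups. This shows that $\pi_*\bH$ is a functor on $KK^\G$, and that $\pi_*\nu$ is natural there.

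Both $\bH$ and $\bK(-\rtimes_r\G)_\Lambda$ preserve countable direct sums and take mapping cone sequences to fibre sequences. So the algebras $A$ for which $\nu_A$ is an equivalence form a localizing subcategory. Now take the triangle of Theorem \ref{bp}. By part (i), $\nu_{A'}$ is an equivalence. By part (ii), $K_*(N_U\rtimes C)=0$ for every chart, so $\bH(N)=0$. Hence
\[
\pi_*\bH(A)\xleftarrow{\ \cong\ }\pi_*\bH(A')\xrightarrow{\ \cong\ }K_*(A'\rtimes_r\G)_\Lambda\cong\Ktop_*(\G;A)_\Lambda .
\]
The statement about the assembly map follows from part (iii) and the naturality of $\pi_*\nu$.
\end{proof}

\subsection{The spectrum $\bT$}

For a compact metrizable space $Z$, consider the category of continuous maps from $Z$ to compact polyhedra, whose morphisms are piecewise linear maps under $Z$. It is cofiltered, since compact polyhedra and piecewise linear maps admit finite limits. The inverse limit of these polyhedra is $Z$, because maps to $[0,1]$ separate points and each closed subset of a polyhedron is an intersection of subpolyhedra. With $\mathbb S$ the sphere spectrum, define
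\[
\D(Z)=\hocolim_{Z\to P}\map(P_+,\mathbb S).
\]
For a second countable, locally compact, Hausdorff space $Z$, let $\D_c(Z)$ be the fibre of $\D(Z^+)\to\D(\{\infty\})$, where $Z^+$ is the one-point compactification. This is a covariant functor for open embeddings.

\begin{lemma}\label{dual}
There are equivalences
\[
\bK(C_0(Z))\simeq\D_c(Z)\wedge KU\qquad\text{and}\qquad\AS(Z)\simeq\D_c(Z)\wedge Hk,
\]
natural for open embeddings. If $Z$ has covering dimension at most $m$, then $\pi_i\D_c(Z)=0$ for $i<-m$.
\end{lemma}

\begin{proof}
For compact metrizable $Z$, let $\Phi(Z)$ be either $\bK(C(Z))$ or $\Gamma(Z,\mathcal A^\bullet)$. For a polyhedron $P$ we use the coassembly map (compare \cite{WW}):
\[
\Phi(P)\to\holim_{\Delta^q\to P}\Phi(\Delta^q)\xleftarrow{\ \simeq\ }\map(P_+,\Phi(\mathrm{pt}))\xleftarrow{\ \simeq\ }\map(P_+,\mathbb S)\wedge\Phi(\mathrm{pt}).
\]
Here the limit is over the category of singular simplices of $P$. These maps are natural in $P$. The first is an equivalence for contractible $P$ by homotopy invariance, and hence for all $P$ by Mayer--Vietoris.

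Both $K$-theory and Alexander--Spanier cohomology take cofiltered limits of compact spaces to colimits. Therefore
\[
\Phi(Z)\simeq\hocolim_{Z\to P}\Phi(P)\simeq\D(Z)\wedge\Phi(\mathrm{pt}),
\]
naturally in $Z$. In the locally compact case, extension by zero identifies $\bK(C_0(Z))$ and $\AS(Z)$ naturally with the fibres of the corresponding maps $\Phi(Z^+)\to\Phi(\{\infty\})$. This proves the first statement.

If $\dim Z\le m$, then $\dim Z^+\le m$. Let $f:Z^+\to P$ be a map to a triangulated polyhedron. Refining the preimages of the open stars and passing to the nerve gives a polyhedron $P'$ of dimension at most $m$, a map $f':Z^+\to P'$, and a simplicial map $g:P'\to P$, such that $f(z)$ and $gf'(z)$ always lie in a common simplex. So $(f,gf')$ maps into the union of the sets $\Delta\times\Delta$ over the simplices $\Delta$ of $P$, and on this polyhedron the two projections are homotopic. It follows that the map from $\pi_i\map(P_+,\mathbb S)$ to $\pi_i\D(Z^+)$ factors through $\pi_i\map(P'_+,\mathbb S)$, which is zero for $i<-m$. Finally, $\D_c(Z)$ is a retract of $\D(Z^+)$.
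\end{proof}

A \emph{marked chart} is a generator $\sigma$ of the group $C$ of a chart $(U,C)$. It determines the chart. Marked charts form a category $\widetilde{\mathcal C}$, in which a morphism $\sigma\to\sigma'$ is a morphism of charts $\beta$ such that $\beta\sigma=\sigma'\beta$. Put
\[
\Fix(\sigma)=\sigma\cap\widehat X .
\]
This is an open subset of $\widehat X$, and $s$ maps it homeomorphically onto $U^C$. Conjugation by $\beta$ is an open embedding $\Fix(\sigma)\to\Fix(\sigma')$.

\begin{definition}
We set $\bT=\hocolim_{\sigma\in\widetilde{\mathcal C}}\D_c(\Fix(\sigma))$.
\end{definition}

\begin{proposition}\label{KT}
There is an equivalence $\bH(C_0(X))\simeq\bT\wedge KU_\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{loc}, restriction to the fixed set gives a natural equivalence
\[
\bK^\theta(C_0(U),C)\to\bK^\theta(C_0(U^C),C).
\]
Let $n=|C|$. For a generator $\sigma$ of $C$, let $q_\sigma\in C^*(C)$ be the sum of the minimal projections of those characters $\chi$ for which $\chi(\sigma)\in S_n$, with $S_n$ as in Lemma \ref{normal}. The $*$-homomorphisms
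\[
C_0(\Fix(\sigma))\cong C_0(U^C)\to C_0(U^C)\otimes C^*(C)=C_0(U^C)\rtimes C,\qquad f\mapsto f\otimes q_\sigma,
\]
are natural on $\widetilde{\mathcal C}$. Composing with the projection onto $\bK^\theta$ and summing over the generators of $C$ gives a map
\begin{equation}\label{nb}
\bigoplus_{\sigma}\bK(C_0(\Fix(\sigma)))_\Lambda\to\bK^\theta(C_0(U^C),C).
\end{equation}
The homotopy groups of the target are $K_*(C_0(U^C))\otimes\theta_CR(C)_\Lambda$, and the classes $\theta_C[q_\sigma]$ form a $\Lambda$-basis of $\theta_CR(C)_\Lambda$ by Lemma \ref{normal}. So \eqref{nb} is an equivalence.

The comma category of $\widetilde{\mathcal C}\to\mathcal C$ over $(U,C)$ has one component for each generator of $C$, and each component has a terminal object. By (H1),
\[
\bH(C_0(X))\simeq\hocolim_{\sigma\in\widetilde{\mathcal C}}\bK(C_0(\Fix(\sigma)))_\Lambda .
\]
The right hand side is $\bT\wedge KU_\Lambda$ by Lemma \ref{dual}.
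\end{proof}

The last ingredient is proved in Appendix \ref{app}.

\begin{proposition}\label{HT}
For every abelian group $k$, the homotopy groups of the spectrum $\hocolim_{\sigma\in\widetilde{\mathcal C}}\AS(\Fix(\sigma))$ are naturally isomorphic to $H_*(\widehat\G;k)$.
\end{proposition}

\section{Main results}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Theorem \ref{model} and Proposition \ref{KT} give $\Ktop_*(\G)_\Lambda\cong\pi_*(\bT\wedge KU_\Lambda)$. Lemma \ref{dual} and Proposition \ref{HT} give $\pi_*(\bT\wedge Hk)\cong H_*(\widehat\G;k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ring $\Q$ is always admissible, and the classical Chern character is an equivalence $KU_\Q\simeq\bigoplus_{j\in\Z}\Sigma^{2j}H\Q$. Hence
\[
\Ktop_i(\G)\otimes\Q\cong\pi_i(\bT\wedge KU_\Q)\cong\bigoplus_{j\in\Z}H_{i+2j}(\bT;\Q)\cong\bigoplus_{j\in\Z}H_{i+2j}(\widehat\G;\Q).
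\]
The complex version follows, as $H_*(\bT;\C)=H_*(\bT;\Q)\otimes\C$.
\end{proof}

\begin{corollary}\label{maincor}
If $\G$ satisfies the rational Baum--Connes conjecture, then
\[
K_*(C^*_r(\G))\otimes\Q\cong H_{**}(\widehat\G;\Q).
\]
If in addition its isotropy groups are torsion-free, then the right hand side is $H_{**}(\G;\Q)$.\qed
\end{corollary}

\subsection{Smaller coefficient rings}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Each $\Fix(\sigma)$ is homeomorphic to a subspace of $X$, so $\bT$ is bounded below by Lemma \ref{dual}. The Hurewicz theorem now shows that $\pi_j\bT_\Lambda=0$ for $j<a$.

Fix $i$, and put $E=KU_\Lambda$ and $b=a+d$. The spectrum $\bT\wedge\tau_{>i-a}E$ has no homotopy in degrees at most $i$. The spectrum $\tau_{<i-b}E$ is a sequential colimit of finite extensions of spectra $\Sigma^qH\Lambda$ with $q<i-b$. As $H_j(\bT;\Lambda)=0$ for $j>b$, its smash product with $\bT$ has no homotopy in degrees at least $i$. Therefore
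\[
\pi_i(\bT\wedge E)\cong\pi_i(\bT\wedge\tau_{[i-b,\,i-a]}E).
\]

For $j>0$, the group $H_j(H\Z;\Z)$ is finite, and it has no $p$-torsion if $j<2p-2$ \cite{Ca}. Every prime that is not invertible in $\Lambda$ satisfies $2p-2>d$. So $H_j(H\Lambda;\Lambda)=0$ for $0<j\le d$, and $H_{d+1}(H\Lambda;\Lambda)$ is torsion. By the universal coefficient theorem, $H^j(H\Lambda;\Lambda)=0$ for $0<j\le d+1$. The successive Postnikov invariants of $\tau_{[i-b,\,i-a]}E$ lie in sums of these groups. Hence this spectrum is the sum of the $\Sigma^qH\Lambda$ over the even $q\in[i-b,i-a]$, and
\[
\pi_i(\bT\wedge E)\cong\bigoplus_{q\text{ even}}H_{i-q}(\bT;\Lambda).
\]
Now apply part (i).
\end{proof}

\begin{example}\label{lens}
Let $p$ be a prime. Let $X$ be the $2p$-skeleton of the infinite lens space $B(\Z/p)$, in its standard cell structure, with the base point removed. Regard $X$ as a groupoid consisting only of units. Then $H_{-j}(X;\Z)=H^j_c(X;\Z)$ is $\Z/p$ for $j=2,4,\dots,2p$, and is zero otherwise. So the homology lies in an interval of length $2p-2$ and is annihilated by $p$. On the other hand, $K_0(C_0(X))$ contains an element of order $p^2$. For $p=2$ this is the equality $\widetilde K^0(\mathbb{RP}^4)=\Z/4$, and for odd $p$ it is shown in \cite{Ka}. Thus the conclusion of Theorem \ref{B}(ii) can fail whenever some prime $p\le d/2+1$ is not inverted.
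\end{example}

\subsection{A principal counterexample}\label{counter}

We now prove Theorem \ref{Cthm}. The extra class in $K$-theory is a Kazhdan projection, detected by counting ranks as in the work of Higson, Lafforgue and Skandalis \cite{HLS}. Our building blocks are variants of the principal groupoids of Alekseev and Finn-Sell \cite{AFS}. We join them by a groupoid version of the point-evaluation embeddings used by Dadarlat \cite{Dad}. This makes the limit minimal, and it also reduces the even homology to rank one. For other constructions of minimal non-amenable groupoids see \cite{El,Bo}.

Let $\Gamma\le SL_2(\Z)$ be the subgroup generated by
\[
t_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad t_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
It is free and has finite index. For $j\ge1$, let $Q_j$ be its image modulo $3^j$, and put $n_j=|Q_j|$, so that $n_j\to\infty$. The group $\Gamma$ acts freely on $\Omega=\varprojlim Q_j$. Put $\Delta=\sum_{i=1}^2(1-t_i)^*(1-t_i)$. By Selberg's theorem \cite[Section 4.4]{Lub} and the non-amenability of $\Gamma$, there is $\varepsilon>0$ such that the spectrum of $\Delta$ misses $(0,\varepsilon)$ on each $\ell^2(Q_j)$ and on $\ell^2(\Gamma)$.

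For $k\ge1$, let $X_k$ be the compact space of sequences
\[
(u_j,e_j)_{j\ge k}\in\prod_{j\ge k}\big(Q_j\times\{0,1\}\big)
\]
such that $u_j$ is the image of $u_{j+1}$ whenever $e_j=0$. Given such a sequence, let $m\in[k,\infty]$ be the first index with $e_m=1$. An element $\gamma\in\Gamma$ acts by multiplying $u_j$ on the left for $k\le j\le m$, and leaving the other coordinates alone. This is an action by homeomorphisms, since the first $j$ coordinates of $\gamma\cdot x$ depend only on those of $x$. Sorting points by the value of $m$ gives an invariant decomposition
\begin{equation}\label{pieces}
X_k=\Omega\sqcup\bigsqcup_{m\ge k}(Q_m\times X_{m+1}).
\end{equation}
Here $\Omega$ is closed, the other pieces are clopen, and $\Gamma$ acts on $Q_m\times X_{m+1}$ by translation in the first factor.

The fixed set of any $\gamma\ne1$ is a finite union of clopen pieces. So the orbit equivalence relation $\mathcal S_k$ is a principal, Hausdorff, ample groupoid, with the topology generated by the graphs of group elements over open sets.

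Put $Q_k^+=Q_k\sqcup\{*\}$. We identify $X_k$ with $Q_k^+\times X_{k+1}$, where the first coordinate is $u_k$ if $e_k=1$ and is $*$ if $e_k=0$. Write $\mathcal P(L)$ for the pair groupoid of a finite set $L$. Then
\[
\mathcal S_k=\big(\mathcal P(Q_k)\times X_{k+1}\big)\sqcup\big(\{(*,*)\}\times\mathcal S_{k+1}\big)
\]
is an open subgroupoid of $\mathcal P(Q_k^+)\times\mathcal S_{k+1}$. Let $L_k=Q_1^+\times\dots\times Q_{k-1}^+$, so that $X:=X_1=L_k\times X_k$. The groupoids $\G_k=\mathcal P(L_k)\times\mathcal S_k$ all have unit space $X$, and each is open in the next. We define
\[
\G=\bigcup_{k\ge1}\G_k,
\]
with the inductive limit topology. It is second countable, ample and principal. It is Hausdorff because it injects continuously into $X\times X$.

\begin{lemma}\label{exhom}
The space $X$ is a Cantor set, and $\G$ is minimal and almost finite. Moreover, $H_0(\G;\Q)$ is spanned by the class of $1_X$, and $H_i(\G;\Q)=0$ for $i\ge2$.
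\end{lemma}

\begin{proof}
For $l\in L_k$ and $u\in Q_k$, let $Z(l,u)=\{l\}\times\{x\in X_k\mid u_k=u\}$. These are the cylinder sets obtained by fixing $u_1,e_1,\dots,u_{k-1},e_{k-1},u_k$. They are infinite, and every clopen subset of $X$ is a disjoint union of such sets for some $k$. So $X$ is a Cantor set.

For fixed $k$, the sets $Z(l,u)$ partition $X$, and any two of them are the source and range of a compact open bisection of $\G_k$. Hence every orbit meets all of them, and $\G$ is minimal. It also follows that $|L_k|n_k[1_{Z(l,u)}]=[1_X]$ in $H_0$, which proves the claim about $H_0$.

For almost finiteness \cite[Section 6]{Ma12}, note that each compact subset of $\G$ is covered by finitely many bisections of some $\G_j$. For $k>j$, an orbit of the elementary subgroupoid $\mathcal P(L_k)\times X_k$ has $|L_k|$ points. It contains the whole $\G_j$-orbit of each of these points, except for the $|L_j|$ points whose coordinates in $Q_j^+,\dots,Q_{k-1}^+$ are all $*$. Since $|L_j|/|L_k|\to0$ as $k\to\infty$, these subgroupoids have the required F\o lner property.

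The chain complex of $\G$ is the union of those of the $\G_k$, and $\G_k$ is Morita equivalent to $\mathcal S_k$. By \eqref{pieces}, the restriction of $\mathcal S_k$ to $X_k\setminus\Omega$ is Morita equivalent to a totally disconnected space, so it has no homology in positive degrees. The restriction to $\Omega$ is $\Gamma\ltimes\Omega$, which has no homology in degrees at least $2$ because $\Gamma$ is free. The long exact sequence of this open--closed decomposition gives $H_i(\mathcal S_k;\Q)=0$ for $i\ge2$.
\end{proof}

The graphs of group elements give a unitary representation of $\Gamma$ in $C^*_r(\G_1)$. In each regular representation of $\G_1=\mathcal S_1$, it becomes the permutation representation on some $\ell^2(Q_m)$ or on $\ell^2(\Gamma)$. So the spectrum of $\Delta$ in $C^*_r(\G_1)$ misses $(0,\varepsilon)$. Let $p\in C^*_r(\G_1)$ be its spectral projection at zero.

\begin{lemma}\label{exK}
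The classes $[p]$ and $[1]$ are linearly independent in $K_0(C^*_r(\G))\otimes\Q$.
\end{lemma}

\begin{proof}
Suppose that $a[p]+b[1]=0$ in $K_0(C^*_r(\G))$, with $a,b\in\Z$. As $C^*_r(\G)$ is the inductive limit of the algebras $C^*_r(\G_k)$, this relation holds in $K_0(C^*_r(\G_k))$ for some $k$.

For $m\ge k$ and $x\in X_{m+1}$, the set $O_m=L_k\times Q_m\times\{x\}$ is a finite $\G_k$-orbit, by \eqref{pieces}. In the regular representation on $\ell^2(O_m)$, the unit has rank $|L_k|n_m$. The element $p$ becomes the projection onto the $\Gamma$-invariant vectors, for the action of $\Gamma$ on $X=X_1$. So its rank is the number of $\Gamma$-orbits in $O_m$.

If $l\in L_k$ is not $(*,\dots,*)$, then $\Gamma$ acts on a point $(l,x')$ of $L_k\times X_k$ by translating the first entry of $l$ that differs from $*$. Let $c$ be the number of orbits of this action on $L_k\setminus\{(*,\dots,*)\}$; it does not depend on $m$. The points of $O_m$ with $l=(*,\dots,*)$ form one further orbit. Thus $p$ has rank $cn_m+1$, and
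\[
(ac+b|L_k|)\,n_m+a=0\qquad\text{for all }m\ge k .
\]
Since $n_m\to\infty$, this forces $a=0$, and then $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
The canonical map $H_0(\G;\Q)\to K_0(C^*_r(\G))\otimes\Q$ takes $[1_X]$ to $[1]$, which is non-zero by Lemma \ref{exK}. So the even rational homology has dimension one by Lemma \ref{exhom}. The bound on $K_0$ is Lemma \ref{exK}.
\end{proof}

\begin{remark}
By Theorem \ref{A}, $\Ktop_0(\G)\otimes\Q$ is one-dimensional for this groupoid. Hence its assembly map is not rationally surjective.
\end{remark}

\appendix

\section{Charts and groupoid homology}\label{app}

This appendix proves Proposition \ref{HT}, which we recall.

\begin{proposition*}
For every abelian group $k$, the homotopy groups of the spectrum $\hocolim_{\sigma\in\widetilde{\mathcal C}}\AS(\Fix(\sigma))$ are naturally isomorphic to $H_*(\widehat\G;k)$.
\end{proposition*}

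The argument adapts the comparison between the nerve and the embedding category in \cite{Mo,CM2}. It has three steps. We first map a double homotopy colimit to both sides. We then reduce to a statement about a single chart, and finally prove that statement using Lemma \ref{descent}. For a marked chart $\sigma$ we write $U_\sigma=s(\sigma)$.

\subsection{Step 1: a double homotopy colimit}

For $p\ge0$, put
\[
T_p(\sigma)=\{(\gamma_0,\dots,\gamma_p)\in\widehat\G^{(p+1)}\mid r(\gamma_0)\in\Fix(\sigma)\}.
\]
This is a simplicial space: the face $d_i$ multiplies $\gamma_i$ and $\gamma_{i+1}$ if $i<p$, the face $d_p$ omits $\gamma_p$, and the degeneracies insert units. A morphism $\beta:\sigma\to\sigma'$ defines a bisection $\{(b,g)\mid b\in\beta,\ g\in\Fix(\sigma),\ s(b)=s(g)\}$ of $\widehat\G$. Multiplying $\gamma_0$ on the left by this bisection makes $T_\bullet$ a functor on $\widetilde{\mathcal C}$. There are natural simplicial maps
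\[
\Fix(\sigma)\longleftarrow T_p(\sigma)\longrightarrow\widehat\G^{(p)}.
\]
The left one is $r(\gamma_0)$. The right one omits $\gamma_0$, and is $s(\gamma_0)$ when $p=0$. All of these maps are local homeomorphisms, so we may apply $\AS$.

The augmentation $T_\bullet(\sigma)\to\Fix(\sigma)$ has an extra degeneracy, given by inserting a unit at the front. Hence $\hocolim_p\AS(T_p(\sigma))\simeq\AS(\Fix(\sigma))$. Homotopy colimits commute with each other, and $\hocolim_p\AS(\widehat\G^{(p)})$ computes $H_*(\widehat\G;k)$. It therefore suffices to show that
\begin{equation}\label{row}
\hocolim_{\sigma\in\widetilde{\mathcal C}}\AS(T_p(\sigma))\to\AS(\widehat\G^{(p)})
\end{equation}
is an equivalence for each $p$.

\subsection{Step 2: reduction to one chart}

Taking preimages of open subsets of $\widehat\G^{(p)}$ extends \eqref{row} to a map of cosheaves on $\widehat\G^{(p)}$. Moreover, $T_p(\sigma)$ is the pullback of $T_0(\sigma)$ along the local homeomorphism $\widehat\G^{(p)}\to\widehat X$ given by $r(\gamma_1)$. By Lemma \ref{descent}(i), it suffices to treat $p=0$ and sufficiently small open subsets of $\widehat X$.

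The sets $\Fix(\tau)$ cover $\widehat X$, by Lemma \ref{slice}(i). Every non-empty open subset $O$ of $\Fix(\tau)$ is again of this form: restrict $\tau$ to the invariant open set $U_\tau\setminus s(\Fix(\tau)\setminus O)$. So we may fix a marked chart $\tau$, and must show that
\begin{equation}\label{local}
\hocolim_{\sigma\in\widetilde{\mathcal C}}\AS(M_\sigma)\to\AS(\Fix(\tau))
\end{equation}
is an equivalence, where $M_\sigma$ is the space of arrows of $\widehat\G$ from $\Fix(\tau)$ to $\Fix(\sigma)$. Let $n$ be the order of $\tau$. Morphisms in $\widetilde{\mathcal C}$ preserve order, and $M_\sigma$ is empty unless $\sigma$ has order $n$. We therefore consider only such $\sigma$.

\subsection{Step 3: the computation for one chart}

Let $\Z/n$ act on the open set $Z_\sigma=r^{-1}(U_\sigma)\cap s^{-1}(U_\tau)\subseteq\G$ by $b\mapsto\sigma b\tau^{-1}$. A point $b$ is fixed exactly when the element $g\in\tau$ with $s(g)=s(b)$ lies in $\Fix(\tau)$ and $bgb^{-1}\in\Fix(\sigma)$. So the fixed set is homeomorphic to $M_\sigma$, and we identify the two.

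Each fixed point has an invariant neighbourhood that is a bisection. Apply Lemma \ref{descent}(ii) to the cosheaf $O\mapsto\AS(O\cap M_\sigma)$ on $Z_\sigma/(\Z/n)$, and to the presheaf that has one section on each invariant bisection and none elsewhere. We get
\[
\AS(M_\sigma)\simeq\hocolim_\beta\AS(\beta\cap M_\sigma),
\]
naturally in $\sigma$, where $\beta$ runs over the invariant bisections in $Z_\sigma$ that meet $M_\sigma$.

By (H3), the left hand side of \eqref{local} is thus a homotopy colimit over a category $\mathcal J$. Its objects are the pairs $(\sigma,\beta)$ as above, and a morphism $(\sigma,\beta)\to(\sigma',\beta')$ is a morphism $\delta:\sigma\to\sigma'$ with $\delta\beta\subseteq\beta'$.

Let $\mathcal V$ be the poset of $\tau$-invariant open subsets of $U_\tau$ that contain a fixed point. For $V\in\mathcal V$, the restriction $\tau V$ is a marked chart. Define $\phi:\mathcal J\to\mathcal V$ by $\phi(\sigma,\beta)=s(\beta)$. The source map of $\widehat\G$ identifies $\beta\cap M_\sigma$ naturally with $\Fix(\tau s(\beta))$. So our diagram on $\mathcal J$ is the pullback along $\phi$ of the diagram $V\mapsto\AS(\Fix(\tau V))$.

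A morphism $(\tau V,V)\to(\sigma,\beta)$ in $\mathcal J$ must be the bisection $\beta V$, and it exists exactly when $V\subseteq s(\beta)$. Hence $V\mapsto(\tau V,V)$ is left adjoint to $\phi$. By (H2), the left hand side of \eqref{local} is $\hocolim_{V\in\mathcal V}\AS(\Fix(\tau V))$. This is $\AS(\Fix(\tau))$, since $U_\tau$ is terminal in $\mathcal V$. Thus \eqref{local} is an equivalence, and the proposition is proved.\qed

\end{document}
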